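# Where the magnetization breaks down in a ferromagnet with diluted antiferromagnetic bonds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Curie–Weiss ferromagnet of strength $J$, damaged by antiferromagnetic bonds of strength $J_A$ and mean connectivity $p$, is studied without the replica method. With $\theta=\tanh\beta J_A$, it is proved that the order–disorder line $\beta J=1+p\theta$ predicted by Hase and Mendes is exact if and only if $p\theta^2\le1$. At every temperature, spontaneous magnetization requires $\beta J\ge p\theta+\max\{1,\theta\sqrt p\}$, which excludes part of the predicted ordered phase. Inside the spin-glass region, this bound is shown to give the true boundary to first order at the multicritical point, and also in the limit of large connectivity at fixed $p\theta^2$.

## 1. Introduction

One way to measure the robustness of a network is to ask how much damage a collective state can survive. Hase and Mendes [1] posed this question for a mean-field ferromagnet in which randomly chosen links receive a strong antiferromagnetic coupling. A replica symmetric expansion around the paramagnet gave them the order–disorder line $\beta J=1+p\theta$, used for all $p$, and the spin-glass line $p\theta^2=1$. Other mixtures of dense and sparse couplings have been treated by non-rigorous methods [2, 3].

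Much is known rigorously about the sparse part alone. Its thermodynamic limit follows by interpolation [4, 5], and its zero-field transition is at $p\theta^2=1$ [6, 7]. The Mézard–Parisi formula for diluted models was proved recently [8], but this infimum over hierarchical trial laws does not display a magnetic boundary. For dense Gaussian disorder, the boundary was reduced to the response to a field in [9, 10], and Pei [11] proved that it is Toulouse's vertical line. On a tree, a local bifurcation analysis near the multicritical point is available [12]. No rigorous location of the boundary between ferromagnet and spin glass appears to be known for the model of [1].

This work proves that there is a sharp critical value $b_c$ of $\beta J$, and that

$$b_c\ \ge\ p\theta+\max\{1,\theta\sqrt p\}$$

for all parameters. Equality holds when $p\theta^2\le1$, and holds asymptotically in two regimes within the spin-glass region. The bound comes from an interpolation that starts at two disconnected copies of the system and ends at a planted graph on the threshold of detectability. It plays the role of Nishimori's gauge inequality [13] in a model that has no gauge symmetry.

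Section 2 defines the model and section 3 constructs the critical coupling. Section 4 bounds it from below, and section 5 bounds it from above by a cavity computation. The resulting theorem is stated and discussed in section 6, and section 7 concludes.

## 2. Model

The Hamiltonian of the spins $\sigma\in\{-1,1\}^N$ is

$$H=-\frac{JN}{2}M^2+J_A\sum_{x<y}a_{xy}\sigma_x\sigma_y,\qquad M=\frac1N\sum_x\sigma_x,$$

where the $a_{xy}$ are independent and equal $1$ with probability $p/N$, and $0$ otherwise. Set

$$b=\beta J,\qquad \theta=\tanh\beta J_A\in(0,1),\qquad \lambda=p\theta^2,\qquad \eta=\max\{\lambda-1,0\}.$$

Up to a constant, the Boltzmann weight is $w(\sigma)e^{bNM^2/2}$, where

$$w(\sigma)=\prod_{\text{edges }xy}(1-\theta\sigma_x\sigma_y).$$

Disorder averages are written $\mathbb E$ and Gibbs averages $\langle\cdot\rangle$. The overlap of replicas $i$ and $j$ is $R_{ij}=\sigma^i\cdot\sigma^j/N$, and $R=R_{12}$.

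One edge changes $\ln w$ by at most $\kappa=-\ln(1-\theta)$. It is convenient to let every ordered pair $(x,y)$ carry an independent Poisson number of edges with mean $p/2N$. This multigraph can be coupled to the original graph so that they differ by $O(1)$ edges in expectation. The replacement therefore affects none of the conclusions.

Let $X$ be the logarithm of any sum of the $w(\sigma)$ with fixed nonnegative coefficients, not all zero. Azuma's inequality at a fixed number of edges, followed by the Poisson average, gives

$$\ln\mathbb E\,e^{t(X-\mathbb EX)}\le CNt^2,\qquad |t|\le1. \tag{1}$$

A standard counting bound will also be used. For a fixed $\sigma'$, the fraction of configurations with $\sigma\cdot\sigma'=Nz$ is at most $e^{-NI(z)}$, where

$$I(z)=\frac{1+z}2\ln(1+z)+\frac{1-z}2\ln(1-z)\ \ge\ \frac{z^2}2+\frac{z^4}{12}. \tag{2}$$

Among balanced configurations ($M=0$, $N$ even), the fraction is at most $(N+1)e^{-NI(z)}$.

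## 3. Thermodynamics

Define the pressures

$$\Phi_N(b)=\frac1N\mathbb E\ln\sum_\sigma w\,e^{bNM^2/2},\qquad F_N(h)=\frac1N\mathbb E\ln\sum_\sigma w\,e^{hNM},$$

$$\varphi_N(m)=\frac1N\mathbb E\ln\sum_{\sigma:\,M=m}w.$$

The derivative of $\mathbb E\ln Z$ with respect to the mean number of edges on $(x,y)$ is $\mathbb E\ln\langle1-\theta\sigma_x\sigma_y\rangle$. Expanding the logarithm shows that, for any Gibbs measure and any real vector $v$,

$$\sum_{x,y}v_xv_y\ln\langle1-\theta\sigma_x\sigma_y\rangle=-\sum_{k\ge1}\frac{\theta^k}k\Big\langle\Big(\sum_xv_x\sigma_x^1\cdots\sigma_x^k\Big)^2\Big\rangle\le-\theta\langle(v\cdot\sigma)^2\rangle. \tag{3}$$

Split the sites into blocks $A_1,A_2$ of sizes $N_1,N_2$. The edge intensities of the two separate systems exceed those of the whole system by $\frac p2v_xv_y$, where

$$v=\sqrt{N_1N_2/N}\,\big(\mathbf 1_{A_1}/N_1-\mathbf 1_{A_2}/N_2\big).$$

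By (3), $NF_N$ is superadditive, so $F(h)=\lim F_N(h)$ exists, as in [4, 5]. The same argument allows independent identically distributed random fields.

There are only $N+1$ values of $M$, so (1) gives

$$\Phi_N(b)=\max_m\big[\varphi_N(m)+bm^2/2\big]+o(1),\qquad F_N(h)=\max_m\big[\varphi_N(m)+hm\big]+o(1). \tag{4}$$

For $b>0$ one has $bm^2/2=\max_{|h|\le b}(hm-h^2/2b)$. Since $F_N$ is $1$-Lipschitz, it follows that

$$\Phi(b):=\lim\Phi_N(b)=\max_h\big[F(h)-h^2/2b\big],\qquad\Phi(0)=F(0).$$

The quenched free energy is $f_q=-\beta^{-1}[\Phi(b)+\frac p2\ln\cosh\beta J_A]$. As in the dense case [9, 10], define

$$b_c:=\sup\{b:\Phi(b)=\Phi(0)\}=\inf_{h>0}\frac{h^2}{2[F(h)-F(0)]}. \tag{5}$$

The function $\Phi_N$ is convex and $\Phi_N'=\frac12\mathbb E\langle M^2\rangle$. Therefore

$$\lim\mathbb E\langle M^2\rangle=0\quad(b<b_c),\qquad\liminf\mathbb E\langle M^2\rangle>0\quad(b>b_c). \tag{6}$$

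A fraction $e^{-p}$ of the sites carries no edge. By spin-flip symmetry, a field cannot decrease the partition function of the other sites. Hence $F(h)-F(0)\ge e^{-p}\ln\cosh h$, and

$$b_c\le e^p. \tag{7}$$

The zero-field pressure will be needed near $\lambda=1$. The Poisson generating function gives $\mathbb Ew=e^{-p\theta NM^2/2}$ and

$$\mathbb E\,w(\sigma^1)w(\sigma^2)=\exp\Big\{\frac{pN}2\big[\theta^2R^2-\theta M(\sigma^1)^2-\theta M(\sigma^2)^2\big]\Big\}. \tag{8}$$

By Jensen's inequality, $F(0)\le\ln2$. If $\lambda\le1$ and $Y=\sum_{M=0}w$, then $\mathbb EY=\binom N{N/2}$, while (2) and (8) give $\mathbb EY^2\le(N+1)^2(\mathbb EY)^2$. The Paley–Zygmund inequality and (1) then imply $F(0)=\ln2$. If $\lambda>1$, lowering $p$ to $\theta^{-2}$ changes the pressure by at most $\kappa(p-\theta^{-2})/2$. Thus, in all cases,

$$\ln2-\frac{\kappa\eta}{2\theta^2}\le F(0)\le\ln2. \tag{9}$$

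## 4. Planted average

Take $n=2N$ sites and a balanced vector $\tau\in\{-1,1\}^n$. For $\rho\in[-1,1]$, give the ordered pair $(x,y)$ the edge intensity

$$\frac p{2n}(1-\rho\,\tau_x\tau_y).$$

Fix an allowed magnetization $m$ of the $N$-spin system, and set

$$\Psi(\rho)=\frac1n\mathbb E\ln\sum_{\sigma:\ \tau\cdot\sigma=nm}w(\sigma).$$

By relabelling, $\Psi$ does not depend on the choice of $\tau$. Inequality (3) with $v=\tau$ gives

$$\Psi'(\rho)=-\frac p{2n^2}\sum_{x,y}\tau_x\tau_y\,\mathbb E\ln\langle1-\theta\sigma_x\sigma_y\rangle\ \ge\ \frac{p\theta m^2}2 .$$

At $\rho=-1$ the graph consists of two independent copies of the $N$-site graph. Keeping only configurations with block magnetizations $m$ and $-m$ gives $\Psi(-1)\ge\varphi_N(m)$. Hence

$$\varphi_N(m)+(1+\rho)\frac{p\theta m^2}2\le\Psi(\rho). \tag{10}$$

Two-block interpolations have been used for maximum cuts and bisections [14, 15]. Here the interpolation is also continued past the homogeneous graph $\rho=0$. Two stopping points are useful.

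**The point $\rho=0$.** The law of the graph does not depend on $\tau$. Average over a uniform balanced $\tau$, and move this average inside the logarithm by Jensen's inequality. The counting bound gives

$$\Psi(0)\le F_n(0)-I(m)+\frac{\ln(n+1)}n. \tag{11}$$

**The point $\rho=p^{-1/2}$, for $p\ge1$.** This is the detectability threshold of the planted partition [7]. The total intensity does not depend on $\rho$. After averaging over balanced $\tau$, the planted graph therefore has density

$$L=\mathbb E_\tau\prod_{\text{edges }xy}(1-\rho\tau_x\tau_y)$$

with respect to the homogeneous graph. Its second moment satisfies

$$\mathbb EL^2=\mathbb E_{\tau,\tau'}\exp\Big\{\frac{p\rho^2}{2n}(\tau\cdot\tau')^2\Big\}\le(n+1)\sum_ze^{n[z^2/2-I(z)]}\le(n+1)^2 .$$

Let $X=\ln\sum_\sigma w$. Dropping the constraint on $\sigma$ gives $n\Psi(\rho)\le\mathbb E[LX]$. The entropy inequality, the bound $\mathbb E[L\ln L]\le\ln\mathbb EL^2$ and (1) yield

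$$\mathbb E[L(X-\mathbb EX)]\le\frac{\mathbb E[L\ln L]+\ln\mathbb Ee^{t(X-\mathbb EX)}}t\le\frac{2\ln(n+1)+Cnt^2}t .$$

With $t=n^{-1/2}$ this is $o(n)$, so

$$\Psi(p^{-1/2})\le F_n(0)+o(1). \tag{12}$$

Combining (10)–(12), one obtains, uniformly in $m$,

$$\varphi_N(m)\le F(0)-\frac{p\theta m^2}2-\max\Big\{I(m),\frac{\theta\sqrt p\,m^2}2\Big\}+o(1). \tag{13}$$

For $p<1$ the maximum equals $I(m)$, so (12) is not needed. By (2), (4) and (5),

$$b_c\ \ge\ B:=p\theta+\max\{1,\theta\sqrt p\}. \tag{14}$$

## 5. Response to a weak field

An upper bound on $b_c$ requires a lower bound on the response to a field. Replica symmetry will not be assumed.

Let $(p,\theta)$ range over a compact subset of $(0,\infty)\times(0,1)$. Let $h>0$ and put $\delta=h+\eta$. In this section, $O$ and $o$ apply after $N\to\infty$, refer to $\delta\to0$, and are uniform on the compact set.

### 5.1. Preparation

Consider the weight $w$ in the fields $h+sg_x$, where the $g_x$ are independent standard Gaussians and $0<s\le h^3$. Its limiting pressure $F(h,s)$ is convex, is even in $h$, and differs from $F(h)$ by at most $s$. Assume that $F$ is differentiable at $(h,s)$, as it is almost everywhere. The mean connectivity may depend on $N$ provided it tends to $p$, since this does not change the limit.

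Write $\nu=\mathbb E\langle\cdot\rangle$ and $G=N^{-1}\sum_xg_x\sigma_x$. The pressure is self-averaging and its limit is differentiable at $(h,s)$. The exponential Chebyshev inequality therefore shows that $M$ and $G$ converge in $L^1(\nu)$ to $m:=\partial_hF$ and $\partial_sF$. Gaussian integration by parts gives

$$\nu(G)=s[1-\nu(R)],\qquad\nu\big(G(\sigma^1)R_{12}\big)=s\,\nu\big(R_{12}(1+R_{12}-2R_{13})\big).$$

Hence $\nu(R)=\mathbb E\langle\sigma_1\rangle^2$ has a limit $q$, and the simplest Ghirlanda–Guerra identity [16] holds:

$$2\nu(R_{12}R_{13})-\nu(R^2)\to q^2. \tag{15}$$

Define

$$r^2=\limsup\nu(R^2),\qquad u=\limsup\mathbb E\langle\sigma_1\rangle^4,\qquad\Delta=\delta+r,$$

where the upper limits are taken jointly as $N\to\infty$ and the connectivity tends to $p$. Note that $0\le q\le r$.

The overlap is uniformly small. By (2) and (8), the sum of $w(\sigma^1)w(\sigma^2)$ over pairs with $|R|>\omega$ has mean at most

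$$4^N\exp\{N(\eta/2-\omega^4/12)\}$$

up to subexponential factors. With probability tending to one, the fields multiply each weight by a factor between $e^{-N(h+s)}$ and $e^{N(h+s)}$. The partition function is bounded below by (1) and (9). Markov's inequality therefore gives

$$\nu(|R|>\omega)\to0\quad\text{for }\omega=C\delta^{1/4}, \tag{16}$$

with $C$ large enough. In particular, $r\le\omega$ and $\Delta=o(1)$.

### 5.2. Adding a spin

A system of $N+1$ spins with connectivity $p'$ arises from one of $N$ spins with connectivity $p'N/(N+1)$. The new spin is joined to independent uniform sites $x_1,\dots,x_d$, where $d$ is Poisson with mean $p'N/(N+1)$. Loops at the new site only contribute a constant.

For $S\subset\{1,\dots,d\}$, let $c_S=\langle\prod_{i\in S}\sigma_{x_i}\rangle$ in the smaller system, and put

$$U=\sum_{|S|\text{ odd}}(-\theta)^{|S|}c_S,\qquad V=\sum_{|S|\ge2\text{ even}}\theta^{|S|}c_S,\qquad W=\frac U{1+V}.$$

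Then

$$1+V\pm U=\Big\langle\prod_i(1\mp\theta\sigma_{x_i})\Big\rangle\ge(1-\theta)^d.$$

The new spin has Gibbs mean

$$\xi=\tanh(\operatorname{artanh}W+h+sg)=W+h(1-W^2)+O\big(h^2|W|+h^3+s|g|\big). \tag{17}$$

By symmetry among sites, $\mathbb E\xi\to m$, $\mathbb E\xi^2\to q$ and $\limsup\mathbb E\xi^4=u$.

The estimates below are made at fixed $d$, with constants at most $C^d$. Such factors are harmless under the Poisson average.

If an index appears in only one factor of a product of the $c_S$, averaging over its site replaces that spin by $M$, and hence by $m$ in the limit. In particular,

$$\mathbb E\,c_Sc_T-m^{|S\triangle T|}\,\nu(R^{|S\cap T|})\to0. \tag{18}$$

By (16), $\mathbb Ec_S^2$ is $O(\Delta^2)$ for $|S|=2$ and $o(\Delta^2)$ for $|S|\ge3$. Write

$$U=U_1+U',\quad U_1=-\theta\sum_ic_i,\qquad V=V_2+V',\quad V_2=\theta^2\sum_{i<j}c_{ij}.$$

Then

$$\|V\|_2=O(\Delta),\qquad\|U'\|_2+\|V'\|_2=o(\Delta). \tag{19}$$

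Also $\mathbb EU\to-\sinh(p\theta m)$. Thus (17) and (19) give $m+\sinh(p\theta m)=O(\Delta)$, and so

$$m=O(\Delta). \tag{20}$$

### 5.3. Control of the remainders

The first estimate concerns fourth moments. Since $|W-U_1|\le C^d\sum_{|S|\ge2}|c_S|$ and $|c_S|\le1$, one has $\mathbb E(W-U_1)^4=O(\Delta^2)$. Hence

$$\|\xi\|_4\le\|U_1\|_4+O(\Delta^{1/2}).$$

Let $\mu_k=N^{-1}\sum_x\langle\sigma_x\rangle^k$. Given the smaller system, $\sum_ic_i$ is compound Poisson. Up to a vanishing error, its fourth moment is

$$p\mu_4+4p^2\mu_3\mu_1+3p^2\mu_2^2+6p^3\mu_2\mu_1^2+p^4\mu_1^4 .$$

Here $\mu_1^2\le\mu_2$, $|\mu_3\mu_1|\le\mu_4^{1/2}\mu_2$ and $\mathbb E\mu_2^2\le\nu(R^2)$. It follows that

$$u^{1/4}\le(p\theta^4)^{1/4}u^{1/4}+Cu^{1/8}\Delta^{1/4}+C\Delta^{1/2}.$$

For small $\delta$, the coefficient $p\theta^4=\lambda\theta^2$ is bounded away from $1$ from below. Therefore

$$u=O(\Delta^2),\qquad\mathbb EU_1^4=O(\Delta^2),\qquad\mathbb EW^4=O(\Delta^2). \tag{21}$$

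The second estimate is

$$\mathbb E\big[C^d|U|V^2\big]=o(\Delta^2). \tag{22}$$

It suffices to bound $\mathbb E|c_S|c_T^2$ for odd $|S|$ and even $|T|\ge2$. If $|S|\ge3$ or $|T|\ge4$, the bound follows from $|c_S|,|c_T|\le1$ and the Cauchy–Schwarz inequality.

The remaining terms are $\mathbb E|c_i|c_{jk}^2$, where one may assume $k\ne i$. Averaging $c_{jk}^2$ over $x_k$ gives

$$\Gamma=\langle\sigma^1_{x_j}\sigma^2_{x_j}R\rangle,\qquad0\le\Gamma\le\langle|R|\rangle,\qquad\mathbb E\Gamma=\nu(R^2).$$

By (16), $\limsup\mathbb E\Gamma^{4/3}\le\omega^{1/3}r^2$. Hölder's inequality and (21) give

$$\limsup\mathbb E|c_i|\Gamma\le u^{1/4}(\omega^{1/3}r^2)^{3/4}=O(\omega^{1/4}\Delta^2).$$

This proves (22).

### 5.4. Equations of state

Take a sequence of systems along which $\nu(R^2)\to r^2$. Expanding $(1+V)^{-1}$ and using (22),

$$\mathbb EW=\mathbb EU-\mathbb EUV+o(\Delta^2),\qquad\mathbb EW^2=\mathbb EU^2-2\mathbb EU^2V+o(\Delta^2).$$

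Put $y=p\theta m$. By (16), (18) and (20),

$$\mathbb EU=-y+o(\Delta^2),\qquad\mathbb EUV=-\lambda yq+o(\Delta^2),\qquad\mathbb EU^2=\lambda q+y^2+o(\Delta^2).$$

In $UV$ only the products $c_ic_{ij}$ contribute at this order. In $U^2$ only $c_i^2$ and $c_ic_j$ do.

For the last term, write

$$U^2V-U_1^2V_2=U'(U+U_1)V+U_1^2V'.$$

Its mean is $o(\Delta^2)$ by (19) and (21). The expansion of $U_1^2V_2$ consists of products $c_ic_jc_{kl}$ with $k<l$. If $\{i,j\}\ne\{k,l\}$, one of $k,l$ appears only once, and the mean is at most $|m|u^{3/4}=o(\Delta^2)$ in absolute value. There are $d(d-1)$ other terms, each with mean $\nu(R_{12}R_{13})$. By (15),

$$2\mathbb EU^2V=\lambda^2(q^2+r^2)+o(\Delta^2).$$

Equations (17) and (21) give

$$m=\mathbb EW+h(1-\mathbb EW^2)+o(\Delta^2),\qquad q=\mathbb EW^2+2h\,\mathbb EW+h^2+o(\Delta^2).$$

The first relation becomes $m=(1-\lambda q)(h-y)+o(\Delta^2)$. In particular, $h-y=m+O(\Delta^2)$. The two relations thus reduce to

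$$h=m\,(1+p\theta+\lambda q)+o(\Delta^2), \tag{23}$$

$$(1-\lambda)q+\lambda^2(q^2+r^2)=m^2+o(\Delta^2). \tag{24}$$

By (23), $|m|\le h+o(\Delta^2)$. Since $q\le r$, equation (24) implies

$$\lambda^2r^2\le\eta r+h^2+o(\delta^2+r^2).$$

Thus $r=O(\delta)$ and $\Delta=O(\delta)$. Using $q\le r$ in (24) once more,

$$2\lambda^2q^2\le\eta q+h^2+o(\delta^2),\qquad\text{so}\qquad\lambda q\le\frac\eta2+h+o(\delta).$$

Substitution in (23) gives

$$\partial_hF(h,s)\ge\frac h{1+p\theta+\eta/2}-h^2-o(\delta^2).$$

For almost every $s$, this holds for almost every small $h\ge s^{1/3}$. Moreover, $F(\cdot,s)$ is nondecreasing on $[0,\infty)$. Integrate up to $h_0$, let $s\downarrow0$, and use (5). The result is

$$\frac1{b_c}\ \ge\ \frac1{1+p\theta+\eta/2}-h_0-\frac{o\big((h_0+\eta)^2\big)}{h_0}\qquad\text{as }h_0+\eta\to0. \tag{25}$$

## 6. Breakdown of the spontaneous magnetization

The bounds (14) and (25) can now be compared in three regimes.

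**The region $\lambda\le1$.** Here $\eta=0$. Letting $h_0\downarrow0$ in (25) gives $b_c\le1+p\theta=B$. For $b\ge b_c$, equations (2) and (13) give

$$\varphi_N(m)+\frac{bm^2}2\le F(0)+\frac{(b-b_c)m^2}2-\frac{m^4}{12}+o(1).$$

Since $\Phi(b)\ge F(0)$, concentration (1) shows that values $m^2>6(b-b_c)+\varepsilon$ have vanishing Gibbs weight for every $\varepsilon>0$.

**Just beyond the multicritical point.** Choose $h_0=\varepsilon\eta$ in (25). Let $\eta\downarrow0$ and then $\varepsilon\downarrow0$. This gives $b_c\le1+p\theta+\eta/2+o(\eta)$. The lower bound $B=p\theta+\sqrt{1+\eta}$ has the same expansion.

**Large connectivity.** Fix $\lambda$ and let $p\to\infty$. Following [17], interpolate at fixed $M=m$ using connectivity $tp$ and the additional exponent

$$\sqrt{(1-t)\lambda/N}\,\sum_{x<y}g_{xy}\sigma_x\sigma_y,$$

with independent standard Gaussians $g_{xy}$. The derivative of the pressure with respect to $t$ is

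$$-\frac p2\Big[\theta m^2+\frac{\theta^2}2\nu(R^2)+O(\theta^3)\Big]-\frac\lambda4\big[1-\nu(R^2)\big]=-\frac{p\theta m^2}2-\frac\lambda4+O(p^{-1/2}).$$

By (4), for every $\gamma\ge0$,

$$\Phi(p\theta+\gamma)=\Phi^{\rm SK}(\gamma)-\lambda/4+O(p^{-1/2}).$$

Here $\Phi^{\rm SK}(\gamma)$ is the limiting pressure of the Sherrington–Kirkpatrick model at inverse temperature $\sqrt\lambda$, with the extra exponent $\gamma NM^2/2$.

For that model, Pei [11, Theorem 1.1], building on a theorem of Lopatto, proved that $\liminf\mathbb E\langle M^2\rangle>0$ whenever $\gamma>\max\{1,\sqrt\lambda\}$. Integrating in $\gamma$ gives $\Phi^{\rm SK}(\gamma)>\Phi^{\rm SK}(0)$ for such $\gamma$. Hence $\Phi(p\theta+\gamma)>\Phi(p\theta)\ge\Phi(0)$ for large $p$, and so $b_c\le p\theta+\gamma$.

Together with (6), (7) and (14), these arguments prove the following.

**Theorem.** *Let $p>0$, $\theta=\tanh\beta J_A\in(0,1)$ and $B=p\theta+\max\{1,\theta\sqrt p\}$. There is a number $b_c(p,\theta)$ such that $\mathbb E\langle M^2\rangle\to0$ for $\beta J<b_c$ and $\liminf\mathbb E\langle M^2\rangle>0$ for $\beta J>b_c$. It has these properties.*

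1. *For all parameters, $B\le b_c\le e^p$.*

2. *One has $b_c=1+p\theta$ if and only if $p\theta^2\le1$. In that case the transition is continuous: for $\beta J\ge b_c$,*
$$\limsup\mathbb E\langle M^2\rangle\le6(\beta J-b_c).$$

3. *Let $p_0>1$ and $p_0\theta_0^2=1$. As $(p,\theta)\to(p_0,\theta_0)$ with $p\theta^2>1$,*
$$b_c=1+p\theta+\tfrac12(p\theta^2-1)+o(p\theta^2-1).$$

4. *As $p\to\infty$ with $p\theta^2$ fixed, $b_c-B\to0$.*

It is known that $F(0)<\ln2$ for $p\theta^2>1$ [6, 7]. The free energy therefore takes its paramagnetic value exactly when $p\theta^2\le1$ and $\beta J\le1+p\theta$. This confirms the paramagnetic region of [1].

The predicted ordered phase, however, is too large. The region

$$p\theta^2>1,\qquad1+p\theta<\beta J<p\theta+\theta\sqrt p$$

is magnetized according to [1], but belongs to the unmagnetized spin glass. The discrepancy arises because that calculation expands around $q=0$, whereas (23) shows that the overlap adds to the inverse susceptibility. By item 3, the true boundary has a corner at the multicritical point.

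For $J_A=J$, the case drawn in [1], the multicritical point solves $\beta J=1+\coth\beta J$ and $p=\coth^2\beta J$. This gives $p\approx1.07$. The predicted critical temperature is exact up to this connectivity and incorrect at every larger one.

For fixed $J_A/J$ and large $p$, item 1 first forces $\beta J\ge1+p\tanh(J_A/J)$ in the ordered phase, so $1-\theta$ is exponentially small in $p$. It then forces $\beta J\ge p+\sqrt p-o(1)$, compared with the predicted $p+1$.

The persistence of order claimed in [1] is nevertheless true. By item 1, the system is magnetized at every temperature $T<Je^{-p}$, for every finite $p$ and $J_A$.

## 7. Conclusions

The magnetic boundary of the model has been determined exactly along the whole paramagnetic phase. Beyond the multicritical point, the replica line has been shown to fail and has been replaced by the bound $\beta J\ge(p+\sqrt p)\tanh\beta J_A$. This bound holds at all temperatures and is asymptotically sharp near the multicritical point and in the dense limit.

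Deep in the spin-glass region at fixed connectivity, $b_c$ is characterized by (5) and bounded by the theorem, but it has not been evaluated. Its value there, and the order of the transition, remain open.
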